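\documentclass{article}

\usepackage{a4wide}
\usepackage{amsmath}
\usepackage{amssymb}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\proof}{{\sl Proof.}\hspace{5pt}}
\newcommand{\qed}{\hfill $\Box$ \bigskip}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\ind}{\mathrm{ind\,}}
\newcommand{\ran}{\mathrm{ran\,}}
\newcommand{\tr}{\mathrm{tr\,}}
\newcommand{\re}{\mathrm{Re\,}}
\newcommand{\im}{\mathrm{Im\,}}
\newcommand{\ctot}{c_{\mathrm{tot}}}
\newcommand{\J}{\mathcal{J}}

\newtheorem{thm}{\sc Theorem}[section]
\newtheorem{lem}[thm]{\sc Lemma}
\newtheorem{prop}[thm]{\sc Proposition}

\numberwithin{equation}{section}

\title{Corner entanglement and the Fredholm index}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\renewcommand{\theenumi}{\roman{enumi}}
\renewcommand{\labelenumi}{(\theenumi)}

\maketitle

\section*{Introduction}

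The entanglement of a gapped ground state in two space dimensions carries much information about its phase, including the gapless modes which appear when the sample is given an edge (see \cite{lh08,szs22}). Part of this information sits at the corners of the regions whose entropy is computed (see \cite{rs10,lkk23}). Let three regions $1,2,3$ and their complement $4$ meet at a point in this cyclic order, and consider the following combinations of von Neumann entropies:
\[
I=S_{12}+S_{23}-S_2-S_{123},\qquad \Delta=S_{12}+S_{23}-S_1-S_3.
\]
Both are non-negative by strong subadditivity \cite{lr73}. In each of them, the regions are closed up far from the point in such a way that the contributions of their boundaries cancel. Building on \cite{lm23}, Kim, Li, Lin, McGreevy and Shi \cite{kll24} associate to $I$ and $\Delta$ the solution $\ctot$ of
\[
e^{-6I/\ctot}+e^{-6\Delta/\ctot}=1.
\]
For adjacent intervals in the vacuum of a conformal field theory, $\ctot$ is the sum of the left and right central charges. Li, Lin, Alavirad and McGreevy \cite{lla25} have predicted that the minimum of $\ctot$ over the unitary transformations acting near a corner is the least total central charge that an edge of the system can have. For an insulator with Chern number $\nu$, this number is $|\nu|$. The prediction rests on a hypothesis about entanglement Hamiltonians and on numerical evidence.

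Our aim is to prove this prediction for free fermions, that is for quasi-free states and quasi-free unitary transformations. Interacting states, and unitary transformations which are not quasi-free, are not covered. The results are the following.

\medskip

We prove a strengthening of strong subadditivity which involves a Fredholm index. A quasi-free pure state of four parties is given by an orthogonal projection in a Hilbert space which is split into four summands. We show that when $I$ and $\Delta$ are finite these data have an index $\nu$, and that if $\nu\neq0$ then
\[
e^{-6I/|\nu|}+e^{-6\Delta/|\nu|}\leq 1,
\]
that is $\ctot\geq|\nu|$ (Theorem \ref{main}). No Hamiltonian, symmetry or decay assumption is needed. Equality holds for the Hardy space of the circle, where it amounts to Ptolemy's theorem. In the presence of a time reversal the index vanishes, but a non-trivial $\Z_2$ index forces $\ctot\geq2$, the total central charge of a helical edge. This constant is optimal too.

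\medskip

We determine the possible values of $(I,\Delta)$ in a Chern insulator on $\Z^2$, which need not be periodic. For any four sectors, the pairs obtained by applying a quasi-free unitary on finitely many sites form a dense subset of the region defined by the above inequality. In particular, the infimum of $\ctot$ is exactly $|\nu|$ (Theorem \ref{lattice}). The lower bound also holds along the edge of a hole of any size, and it extends to superconductors and to quantum spin Hall insulators.

\medskip

The earlier arguments in \cite{szs22,llm24,lla25} show, under exact entropic axioms, that certain combinations of entropies cannot vanish in a chiral state. We know of no earlier proof of a lower bound for $\ctot$ in terms of the Chern number. The closest sharp result known to us is \cite{net26}, where a different, non-entropic quantity is minimized over quasi-free unitaries at a junction of three sectors.

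\medskip

The proof of the inequality goes as follows. We bound $I$ and $\Delta$ from below by averages of the logarithms of two Fredholm determinants, which measure the transmission from $1$ to $3$ and from $2$ to $4$. In a suitable limit, the two averages are taken with respect to the same measure. The index then produces $|\nu|$ vectors which must be transmitted in one of the two ways. An appendix contains a fact about square roots of operators, which is needed to show that the bound can be approached on the lattice.

\section{Entropies of a projection}

Hilbert spaces are complex and separable, and projections are orthogonal. The singular values of a compact operator $X$ are $s_1(X)\geq s_2(X)\geq\dots$. We denote by $\mathrm{L}_p$ the Schatten ideal with (quasi-)norm $\|\cdot\|_p$, and we set $\J:=\bigcap_{p>0}\mathrm{L}_p$.

A {\em system} consists of a Hilbert space $H$, a projection $P$, and projections $E_1,\dots,E_4$ whose sum is $1$. Their indices are read modulo 4. We set
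\[
V:=\ran P,\qquad a_j:=PE_j|_V .
\]
The $a_j$ are positive operators on $V$ with sum $1$. When convenient, operators on $V$ are extended by zero on $V^\perp$.

Assume for a moment that $E_1,E_2,E_3$ have finite rank. In the quasi-free state with covariance $P$, the entropy of a set of parties $X\subset\{1,2,3\}$ is (see \cite{pes03})
\[
S_X=\tr h(E_XPE_X),\qquad E_X:=\sum_{j\in X}E_j,\quad h(t):=-t\log t-(1-t)\log(1-t).
\]
We shall rewrite $I$ and $\Delta$ in a form which makes sense for every system.

\paragraph{Weights.}
For $u\in\R^4$ set $w_j:=e^{u_j}$, $G_u:=\sum w_j^{1/2}E_j$ and $M_u:=\sum w_ja_j$. The operator $G_uM_u^{-1/2}$ maps $V$ isometrically onto $G_uV$, so the projection onto $G_uV$ is
\[
P_u=G_uM_u^{-1}G_u .
\]
This isometry identifies the operators $a_j$ of the system defined by $P_u$ with
\begin{equation}
\label{aju}
a_j(u)=w_jM_u^{-1/2}a_jM_u^{-1/2}.
\end{equation}
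We have $(P_u)_{u'}=P_{u+u'}$, and $P_u$ depends only on the class of $u$ in $\Omega:=\R^4/\R(1,1,1,1)$. We give $\Omega$ the Lebesgue measure of the hyperplane $u_4=0$, which is invariant under permutations of the four coordinates. Set
\[
g(u):=\|E_3P_uE_1\|_2^2,\qquad g'(u):=\|E_4P_uE_2\|_2^2,\qquad \kappa(u):=\max_{i,j}w_i/w_j,
\]
and
\[
m(u):=\begin{cases}\bigl(2\sinh\frac{u_2-u_4}{2}\bigr)^{-2}&\mbox{if $u_1$ and $u_3$ lie strictly between $u_2$ and $u_4$,}\\ 0&\mbox{otherwise.}\end{cases}
\]
The function $m'$ is defined by exchanging the roles of $(u_1,u_3)$ and $(u_2,u_4)$. We have
\begin{equation}
\label{mass}
\int_\Omega m=\int_\R\frac{v^2\,dv}{4\sinh^2(v/2)}=\frac{2\pi^2}{3},\qquad
\int_\Omega\kappa^{3/4}m=\int_\R\frac{v^2e^{3|v|/4}\,dv}{4\sinh^2(v/2)}<\infty,
\end{equation}
and the same holds for $m'$.

\begin{prop}
\label{integral}
If $E_1,E_2,E_3$ have finite rank, then
\begin{equation}
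\label{defID}
I=\int_\Omega g\,m,\qquad \Delta=\int_\Omega g'\,m'.
\end{equation}
\end{prop}

\proof
The finite dimensional space $\ran E_{123}+P\,\ran E_{123}$ reduces all the projections, and its orthogonal complement contributes to neither side. So we may assume that $\dim H<\infty$. Then $S_X=\tr h(\sum_{j\in X}a_j)$ is defined for every $X\subset\{1,2,3,4\}$, and complementary sets have the same entropy. For $0\leq t\leq1$,
\[
h(t)=\int_0^\infty\frac{\log(1-t+te^v)+\log(1-t+te^{-v})}{4\sinh^2(v/2)}\,dv.
\]
Indeed, for $0<t<1$ an integration by parts and the substitution $y=e^{-v}$ turn the right-hand side into
\[
t(1-t)\int_0^1\Bigl(\frac1{t+(1-t)y}+\frac1{1-t+ty}\Bigr)dy .
\]
Hence, if $F(u):=\log\det M_u$, the entropy $S_X$ is the principal value of the integral of $F(v1_X)/(4\sinh^2(v/2))$ over $\R$. Since
\[
-\partial_1\partial_3F=w_1w_3\,\tr(a_1M_u^{-1}a_3M_u^{-1})=g,
\]
we have
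\[
F(v,v,0,0)+F(0,v,v,0)-F(0,v,0,0)-F(v,v,v,0)=\int_0^v\!\!\int_0^vg(s,v,t,0)\,ds\,dt,
\]
which gives the formula for $I$. The formula for $\Delta=S_{23}+S_{34}-S_3-S_{234}$ follows by a cyclic shift of the indices.
\qed

The expression of the entropy in terms of $F$ goes back to Klich and Levitov \cite{kl09}; see also \cite{fg13} for the submodularity of such traces. For a general system, we take (\ref{defID}) as the definition of $I$ and $\Delta$, with values in $[0,\infty]$. They are additive under direct sums. We write $I(P)$ and $\Delta(P)$ when the $E_j$ are fixed.

\begin{prop}
\label{cont}
There is a constant $C$ such that for any two projections $P,Q$,
\[
I(Q)^{1/2}\leq I(P)^{1/2}+C\|P-Q\|_{3/2}^{3/4},
\]
and the same holds for $\Delta$.
\end{prop}

\proof
The identity
\[
(1-Q_u)P_u=(1-Q_u)G_u(1-Q)PG_u^{-1}P_u,
\]
together with the one with $P$ and $Q$ exchanged, gives $\|P_u-Q_u\|_{3/2}\leq2\kappa^{1/2}\|P-Q\|_{3/2}$. Since $\|P_u-Q_u\|\leq1$, it follows that
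\[
\|P_u-Q_u\|_2^2\leq 2^{3/2}\kappa^{3/4}\|P-Q\|_{3/2}^{3/2}.
\]
We conclude by (\ref{mass}) and by the triangle inequality in $L^2(\Omega,m\,du)$.
\qed

\section{The index of a system}

A system is called {\em admissible} if the operators $a_1a_3$, $a_2a_4$ and $[a_i,a_j]$ are compact, and {\em regular} if they belong to $\J$.

\begin{prop}
\label{adm}
A system with finite $I$ and $\Delta$ is admissible.
\end{prop}

\proof
We compute in the Calkin algebra of $V$. The real analytic function $u\mapsto a_3M_u^{-1}a_1$ vanishes almost everywhere on the open set $\{m>0\}$, hence identically. Its value and its derivatives at $0$ give $a_3a_1=a_3a_2a_1=0$. Similarly, $a_4a_2=a_4a_1a_2=0$. Thus $t:=a_1+a_3=1-a_2-a_4$ commutes with every $a_j$. The elements
\[
ta_2a_1=a_1a_2a_1,\qquad (1-t)a_1a_2=a_2a_1a_2
\]
are self-adjoint, so $t[a_1,a_2]=(1-t)[a_1,a_2]=0$. Therefore $a_1$, $a_2$ and $t$ commute, and so do all the $a_j$.
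\qed

\paragraph{Symbols.}
Consider the quadrilateral
\[
\Gamma:=\Bigl\{x\in[0,1]^4\;\Big|\;\sum x_j=1,\ x_1x_3=x_2x_4=0\Bigr\},
\]
oriented by the order of its vertices $e_1,\dots,e_4$. For an admissible system, $x_j\mapsto a_j$ defines a $*$-homomorphism from $C(\Gamma)$ to the Calkin algebra of $V$. We say that an operator {\em has symbol} $f$ if its class is the image of $f$. If $f$ has no zeros, such an operator is Fredholm, and by homotopy invariance its index depends only on the winding number of $f$. The {\em index} of the system is the value corresponding to winding number one:
\[
\nu:=\ind T,\qquad T:=a_1+ia_2-a_3-ia_4 .
\]
Exchanging $E_1$ and $E_3$ changes $T$ into $-T^*$, so it reverses the sign of $\nu$. It preserves $I$ and $\Delta$.

\paragraph{Time reversal.}
A {\em time reversal} is an anti-unitary operator $\Theta$ with $\Theta^2=-1$, commuting with $P$ and with the $E_j$. An operator $Y$ is {\em odd symmetric} if $\Theta Y\Theta^{-1}=Y^*$. The parity of $\dim\ker Y$ is locally constant on the odd symmetric Fredholm operators (see \cite{as69,sb15}). If $Y$ has symbol $f$, so does the odd symmetric operator $(Y+\Theta Y^*\Theta^{-1})/2$. Hence, for odd symmetric operators with a nowhere vanishing symbol, this parity depends only on the winding number. We call an admissible system {\em odd} if it has a time reversal and $\dim\ker T$ is odd.

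By (\ref{aju}) and by continuity in $u$, replacing $P$ by $P_u$ preserves admissibility, the index, and the property of being odd.

\begin{lem}
\label{arcs}
Let $\omega$ be a unitary operator with $[P,\omega]$ compact. Let $E_1,\dots,E_4$ be its spectral projections for a partition of the circle into four arcs of positive length, in counterclockwise order. Then $T$ is joined to $P\omega|_V$ by a path of Fredholm operators of the form $Pf(\omega)|_V$.
\end{lem}

\proof
We have $T=P\chi(\omega)|_V$, where $\chi=i^{j-1}$ on the $j$-th arc. Choose a continuous self-map $\varphi$ of the circle, of degree one, with $\re(\bar\varphi\chi)\geq1/\sqrt2$. If $f$ is a convex combination of $\chi$ and $\varphi$, then $P(\bar\varphi f)(\omega)|_V$ has real part at least $1/\sqrt2$, so it is invertible. Modulo compact operators, it is the product of the Fredholm operator $P\bar\varphi(\omega)|_V$ and of $Pf(\omega)|_V$. So the latter is Fredholm. Finally, we deform $\varphi$ to the identity.
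\qed

\paragraph{The Hardy system.}
Let $H=L^2(S^1)$, let $V$ be the Hardy space, and let $E_j$ be the multiplication by the characteristic function of the arc from $z_j$ to $z_{j+1}$, where $z_1,\dots,z_4$ are in counterclockwise order.

This system is regular. Indeed, let $\varphi$ be a smooth function supported in the union of the arcs $k$ and $k+1$. Since $[P,\varphi]\in\J$, modulo $\J$ the operator $P\varphi|_V$ commutes with all the $a_j$, and it annihilates $a_{k+2}$, $a_{k+3}$ and $1-a_k-a_{k+1}$. Hence it annihilates $a_1a_3$, $a_2a_4$ and every $[a_i,a_j]$, and we sum over a partition of unity. By Lemma \ref{arcs}, the index is $-1$.

The step function $G_u$ is the modulus of an invertible element $O$ of $H^\infty$, so $G_uV=(G_u/O)V$. The multiplication by $G_u/O$ is unitary and commutes with the $E_j$, so $g$ and $g'$ are constant. The squared modulus of the kernel of $P$ is $(2\pi|z-z'|)^{-2}$. Integrating it over two opposite arcs, and using (\ref{mass}) and Ptolemy's theorem, we find
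\begin{equation}
\label{hardy}
I=-\frac16\log(1-\eta),\qquad\Delta=-\frac16\log\eta,\qquad\eta:=\frac{|z_1-z_2|\,|z_3-z_4|}{|z_1-z_3|\,|z_2-z_4|}.
\end{equation}
The cross ratio $\eta$ can take any value in $(0,1)$.

\section{Transmission determinants}

For $0<\theta<\pi$, the operator $A_\theta:=e^{i\theta}(a_1+a_3)+a_2+a_4$ is invertible on $V$. Set
\[
X_\theta:=2\sin\theta\,E_3A_\theta^{-1}E_1,\qquad X'_\theta:=2\sin\theta\,E_4A_\theta^{-1}E_2 .
\]
We shall see that these are contractions, so that
\[
R_\theta:=-\tr\log(1-X_\theta^*X_\theta),\qquad R'_\theta:=-\tr\log(1-X_\theta'^*X'_\theta)
\]
belong to $[0,\infty]$. We write $R_\theta(u)$ and $R_\theta'(u)$ for the same numbers computed with $P_u$ in place of $P$. They are lower semi-continuous in $u$. In this section we prove the following facts.

\begin{prop}
\label{sumrule}
Let $k_\theta(s):=\dfrac{\pi}{4\theta\cosh^2(\pi s/2\theta)}$. For every system and every $u$,
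\begin{align*}
4\theta^2g(u)&\geq\iint k_\theta(s)k_\theta(t)\,R_\theta(u+se_1+te_3)\,ds\,dt,\\
4\theta^2g'(u)&\geq\iint k_\theta(s)k_\theta(t)\,R'_\theta(u+se_2+te_4)\,ds\,dt.
\end{align*}
\end{prop}

\begin{prop}
\label{kramers}
If the system is admissible, $X_\theta$ is compact. If moreover it has a time reversal, the singular values of $X_\theta$ in $(0,1)$ have even multiplicity. The same holds for $X_\theta'$.
\end{prop}

The first one is a two-variable relative of the sum rules for transmission coefficients used in \cite{dk99}. It is enough to deal with $X_\theta$, because the corresponding operator for the ordering $(E_4,E_1,E_2,E_3)$ is $e^{-i\theta}X_\theta'^*$.

\paragraph{Complex weights.}
Let $z,\zeta$ lie in the open upper half-plane. The operator $A:=za_1+a_2+\zeta a_3+a_4$ is invertible on $V$, because its numerical range lies in the convex hull of $1,z,\zeta$. Set
\[
X(z,\zeta):=2\sqrt{\im z\,\im\zeta}\;E_3A^{-1}E_1 .
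\]
By (\ref{aju}), $X(e^{s+i\theta},e^{t+i\theta})$ is the operator $X_\theta$ of the projection $P_{se_1+te_3}$.

The numbers $\lambda:=1/(1-z)$ and $\mu:=1/(1-\zeta)$ lie in the upper half-plane. On $\ran E_1\oplus\ran E_3$ consider
\[
K:=E_{13}PE_{13}=\begin{pmatrix}K_1&Y^*\\ Y&K_3\end{pmatrix},\qquad\Lambda:=\begin{pmatrix}\lambda&0\\0&\mu\end{pmatrix},
\]
and set
\[
B_1:=(K_1-\lambda)^{-1},\quad B_3:=(K_3-\mu)^{-1},\quad\Sigma:=Y^*B_3Y,\quad L:=K_1-\lambda-\Sigma .
\]
Since $\im\Sigma=\im\mu\;Y^*B_3^*B_3Y\geq0$, the operator $L$ is invertible. From $A=1-P\Lambda^{-1}E_{13}|_V$ we obtain
\[
E_{13}A^{-1}E_{13}=K(1-\Lambda^{-1}K)^{-1}=-\Lambda-\Lambda(K-\Lambda)^{-1}\Lambda .
\]
The lower left entry of $(K-\Lambda)^{-1}$ is $-B_3YL^{-1}$. Moreover $\im\lambda=|\lambda|^2\im z$, and similarly for $\mu$. So, up to a scalar of modulus one,
\begin{equation}
\label{X}
X=2\sqrt{\im\lambda\,\im\mu}\;B_3YL^{-1}.
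\end{equation}
Set $r:=1+2i\,\im\lambda\;L^{-1}$. Using $L^*-L=2i(\im\lambda+\im\Sigma)$, we find on $\ran E_1$
\begin{equation}
\label{rr}
r^*r=1-4\,\im\lambda\;(L^*)^{-1}(\im\Sigma)L^{-1}=1-X^*X .
\end{equation}
In particular, $X$ is a contraction.

\paragraph{Proof of Proposition \ref{kramers}.}
The operator $a_3^{1/2}a_1^{1/2}$ has symbol zero. By the polar decompositions of $E_1|_V$ and $E_3|_V$, the operator $Y=E_3PE_1$ is compact, and so is $X$ by (\ref{X}). If there is a time reversal, $L$ and $r$ are odd symmetric, so $(\Theta r)^2=-r^*r$. On the eigenspace of $r^*r$ with eigenvalue $c^2>0$, the anti-linear map $\Theta r/c$ has square $-1$. If such a space is finite dimensional, its dimension is therefore even, and we conclude by (\ref{rr}).
\qed

\paragraph{Proof of Proposition \ref{sumrule}.}
We may assume that $u=0$ and that $g(0)=\|Y\|_2^2$ is finite. Then $\Sigma$ is of trace class, and
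\[
\tau(\lambda,\mu):=\det\bigl(1-(K_1-\lambda)^{-1}Y^*(K_3-\mu)^{-1}Y\bigr)
\]
is holomorphic on $(\C\setminus\R)^2$. It satisfies $\overline{\tau(\lambda,\mu)}=\tau(\bar\lambda,\bar\mu)$. It does not vanish when both variables lie in the upper half-plane, since $1-B_1\Sigma=B_1L$. We have
\[
r=\bigl[(K_1-\bar\lambda)B_1\bigr]\;B_1^{-1}(1-B_1^*\Sigma)(1-B_1\Sigma)^{-1}B_1,
\]
where the factor in square brackets is unitary. By (\ref{rr}),
\[
R(z,\zeta):=-\log\det(1-X^*X)=-2\log\Bigl|\frac{\tau(\bar\lambda,\mu)}{\tau(\lambda,\mu)}\Bigr|=-2\log\Bigl|\frac{\tau(\lambda,\bar\mu)}{\tau(\lambda,\mu)}\Bigr| .
\]
Thus, in each variable separately, $R$ has the form $-2\log|f|$ with $f$ holomorphic and $|f|\leq1$. So it is non-negative and superharmonic, or identically $+\infty$.

Let $0<\delta<\theta$. The harmonic measure of the strip $0<\im s<\theta$, seen from $i\delta$, has the density
\[
p_\delta(s)=\frac{\sin(\pi\delta/\theta)}{2\theta\,(\cosh(\pi s/\theta)+\cos(\pi\delta/\theta))}
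\]
on the upper side. Applying the Poisson inequality in $\log z$ and then in $\log\zeta$, and dropping the non-negative contribution of the lower side, we get
\[
R(e^{i\delta},e^{i\delta})\geq\iint p_\delta(s)p_\delta(t)\,R_\theta(se_1+te_3)\,ds\,dt .
\]
Now let $\delta\to0$. Then $p_\delta/\delta\to k_\theta/\theta$ pointwise. For $z=\zeta=e^{i\delta}$ we have $\delta\lambda\to i$, while $\lambda B_3$ and $\lambda L^{-1}$ tend to $-1$ in norm. By (\ref{X}), $\|X\|_2/\delta\to2\|Y\|_2$, so $R(e^{i\delta},e^{i\delta})/\delta^2\to4g(0)$. Fatou's lemma gives the claim.
\qed

\section{The entropy inequality}

\begin{thm}
\label{main}
Consider a system with finite $I$ and $\Delta$. Assume one of the following:
\begin{enumerate}
\item its index $\nu$ is not zero, and $N=|\nu|$;
\item it is odd, and $N=2$.
\end{enumerate}
Then
\begin{equation}
\label{ineq}
e^{-6I/N}+e^{-6\Delta/N}\leq1 .
\end{equation}
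\end{thm}

The left-hand side increases with $N$, so (\ref{ineq}) means that $I,\Delta>0$ and $\ctot\geq N$. By (\ref{hardy}), equality holds in (i) for the direct sum of $N$ copies of a Hardy system. It holds in (ii) for the direct sum of a Hardy system and its complex conjugate, with $\Theta(f_1,f_2)=(-\bar f_2,\bar f_1)$.

The index enters through the next lemma. The picture behind it is a node of the network model of \cite{cc88}: a wave which comes in along the interface between $1$ and $2$, and which is not reflected, must reach either $3$ or $4$.

\begin{lem}
\label{key}
Consider an admissible system which either has index $N>0$, or is odd, in which case $N:=2$. If $b:=a_1-a_2+a_3-a_4$ is injective, then
\[
\limsup_{\theta\to\pi}\;\bigl(e^{-R_\theta/N}+e^{-R'_\theta/N}\bigr)\leq1 .
\]
\end{lem}

\proof
Set $n:=N$ in the first case, $n:=1$ in the second one. We claim that, as $\theta\to\pi$,
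\begin{equation}
\label{fan}
\sum_{k=1}^ns_k(X_\theta)^2+\sum_{k=1}^ns_k(X'_\theta)^2\geq n-o(1).
\end{equation}
This is enough, because
\[
e^{-R_\theta/N}\leq1-\frac1n\sum_{k=1}^ns_k(X_\theta)^2,
\]
and similarly for $R'_\theta$. In the first case this is the inequality between the geometric and the arithmetic mean. In the second one it follows from Proposition \ref{kramers}, being trivial when $s_1$ is $0$ or $1$.

Set $c:=\cot(\theta/2)$, which tends to $0$, and consider the unitary operator $W:=(b+ic)(b-ic)^{-1}$. Since $A_\theta=e^{i\theta/2}\sin(\theta/2)\,(c+ib)$,
\begin{equation}
\label{AW}
\sin\theta\;A_\theta^{-1}=\gamma\,(W-1),\qquad\mbox{with }|\gamma|=\sin(\theta/2)\to1 .
\end{equation}
Let $y$ be the symbol $x_1-x_2+x_3-x_4$ of $b$. Its zeros are the midpoints of the four sides of $\Gamma$. The positive operator $Q:=4a_1^{1/2}a_2a_1^{1/2}$ has symbol $q=4x_1x_2$, which equals $1-y^2$ on the side $[e_1,e_2]$ and vanishes elsewhere. Consider
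\[
Z:=1+(W-1)Q .
\]
Its symbol is $1$ outside the interior of $[e_1,e_2]$. Along this side it runs from $1$ through the open upper half-plane, takes the value $-1$ at the midpoint, and returns to $1$ through the open lower half-plane. So it has winding number one, and in the first case $\ind Z=N$. In the second case, the odd symmetric operator $1+Q^{1/2}(W-1)Q^{1/2}$ has the same symbol as $Z$, and a kernel of the same dimension, which is therefore odd. In both cases $\dim\ker Z\geq n$.

If $k\in\ker Z$ and $v:=Qk$, then
\begin{equation}
\label{kv}
k=(1-W)v,\qquad Wv=(Q-1)k .
\end{equation}
In particular $\|k\|\leq2\|v\|$, so we can choose $n$ orthonormal vectors $v^1,\dots,v^n$ in $Q\ker Z$.

Let $\theta\to\pi$ along a sequence. Call a bounded sequence of vectors $\xi$ in $V$ {\em concentrated} if $b\xi\to0$. Since $b$ has dense range, a concentrated sequence tends weakly to zero, so compact operators map it to a null sequence. Consequently, the class of concentrated sequences is preserved by every fixed operator having a symbol. It is also preserved by $W$, which commutes with $b$.

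A function vanishing at the four midpoints is a uniform limit of multiples of $y$. So a fixed operator with such a symbol maps concentrated sequences to null sequences. Splitting a real symbol into its positive and negative parts, we also see that $\liminf\langle D\xi,\xi\rangle\geq0$ when $\xi$ is concentrated and $D$ is self-adjoint with a symbol which is non-negative at the midpoints.

Let $v=Qk$ be one of the $v^i$. Since $\|b(1-W)\|\leq2c$, (\ref{kv}) shows that $k$ is concentrated, and hence so are $v$ and $Wv$. Evaluating symbols at the midpoints, we find
\[
a_1v-\tfrac12v\to0,\quad a_2v-\tfrac12v\to0,\quad a_3v\to0,\quad a_4v\to0,\quad QWv=(Q^2-Q)k\to0 .
\]
In particular $E_3v$ and $E_4v$ tend to zero. By (\ref{AW}),
\[
X_\theta E_1v=2\gamma E_3(W-1)a_1v=\gamma E_3Wv+o(1),\qquad X'_\theta E_2v=\gamma E_4Wv+o(1).
\]
At the four midpoints $2x_3+2x_4+q\geq1$. Therefore
\[
2\|X_\theta E_1v\|^2+2\|X'_\theta E_2v\|^2=\langle(2a_3+2a_4+Q)Wv,Wv\rangle+o(1)\geq1-o(1).
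\]
The Gram matrix $2\langle a_1v^i,v^j\rangle$ of the vectors $\sqrt2E_1v^i$ tends to the identity, and so does that of the vectors $\sqrt2E_2v^i$. Summing over $i$ and using Ky Fan's maximum principle, we obtain (\ref{fan}).
\qed

\paragraph{Proof of Theorem \ref{main}.}
The system is admissible by Proposition \ref{adm}. In case (i) we may assume that $\nu>0$, after exchanging $E_1$ and $E_3$. Integrating the inequalities of Proposition \ref{sumrule} against $m$ and $m'$, we get
\begin{equation}
\label{av}
4\theta^2I\geq\int_\Omega R_\theta\,\rho_\theta,\qquad4\theta^2\Delta\geq\int_\Omega R'_\theta\,\rho'_\theta,
\end{equation}
where
\[
\rho_\theta(u)=\frac{1}{4\sinh^2\frac{u_2-u_4}2}\prod_{j=1,3}\int_{u_4}^{u_2}k_\theta(u_j-s)\,ds,
\]
and $\rho'_\theta$ is obtained by exchanging the roles of $(u_1,u_3)$ and $(u_2,u_4)$. For $\theta=\pi$,
\[
\int_{u_4}^{u_2}k_\pi(u_j-s)\,ds=\frac{\sinh\frac{u_2-u_4}2}{2\cosh\frac{u_j-u_2}2\,\cosh\frac{u_j-u_4}2}.
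\]
So the hyperbolic sines cancel, and as $\theta\to\pi$ both $\rho_\theta$ and $\rho'_\theta$ converge almost everywhere to
\[
\rho(u):=\prod_{j=1}^4\frac1{2\cosh\frac{u_j-u_{j+1}}2}.
\]
Since $k_\pi$ has integral one, $\int\rho=\int m=2\pi^2/3$.

By (\ref{aju}), the operator $b$ of the projection $P_{u+s(e_1+e_3)}$ fails to be injective exactly when $1/(1+e^s)$ is an eigenvalue of $a_1(u)+a_3(u)$. For each $u$ this happens for at most countably many $s$. Fix a sequence $\theta\to\pi$. By Fubini's theorem, the conclusion of Lemma \ref{key} holds along it for almost every $P_u$.

We now use the elementary identity
\begin{equation}
\label{leg}
\log(e^{-\alpha}+e^{-\beta})=\sup_{0<x<1}\bigl(h(x)-(1-x)\alpha-x\beta\bigr).
\end{equation}
For each $x\in(0,1)$, it shows that
\[
\liminf\,\bigl((1-x)R_\theta(u)+xR'_\theta(u)\bigr)\geq Nh(x)\qquad\mbox{for almost every }u.
\]
By (\ref{av}) and by Fatou's lemma, with the weights $\min(\rho_\theta,\rho'_\theta)$,
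\[
(1-x)I+x\Delta\geq\frac{Nh(x)}{4\pi^2}\int_\Omega\rho=\frac N6\,h(x).
\]
Another application of (\ref{leg}) gives (\ref{ineq}).
\qed

\section{Chern insulators}

Let $H=\ell^2(\Z^2;\C^d)$. A projection $P$ is called {\em localized} if its matrix satisfies $|P(x,y)|\leq Ce^{-\beta|x-y|}$ for some $C,\beta>0$. By the Combes--Thomas estimate \cite{ct73}, this holds for the Fermi projection of a bounded finite range Hamiltonian whose Fermi energy lies in a spectral gap.

Identify $\R^2$ with $\C$, and let $\omega$ be the multiplication by $x/|x|$, with the value $1$ at the origin. Then $[P,\omega]$ is compact, and the {\em Chern number} of $P$ is $\nu:=\ind(P\omega|_V)$, up to a sign convention (see \cite{bes94}). We fix four arcs as in Lemma \ref{arcs}, so that $E_1,\dots,E_4$ are the projections onto four sectors. By that lemma, $\ind T=\nu$.

\paragraph{Finite regions.}
Let $D_1,\dots,D_4$ be a partition of the plane into polygonal regions which agree with the sectors near the origin, the first three being bounded. Denote by $S^r_X$ the entropies of the sets of sites in the dilated regions $rD_j$. Cases (i) and (ii) below correspond to the two ways in which the regions of a conformal ruler are grouped in \cite{kll24}.

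\begin{prop}
\label{limit}
If $P$ is localized, the system given by the four sectors is regular, and $I(P)$ and $\Delta(P)$ are finite. Moreover, as $r\to\infty$:
\begin{enumerate}
\item if $\overline{D_1}\cap\overline{D_3}=\{0\}$, then $S^r_{12}+S^r_{23}-S^r_2-S^r_{123}\to I(P)$;
\item if $\overline{D_2}\cap\overline{D_4}=\{0\}$, then $S^r_{12}+S^r_{23}-S^r_1-S^r_3\to\Delta(P)$.
\end{enumerate}
\end{prop}

\proof
We deal with (i), the proof of (ii) being the same. Consider the systems given by the regions $rD_j$, $1\leq r\leq\infty$, where $r=\infty$ stands for the sectors. The positive constants below may change from line to line, but they do not depend on $r$.

Let $F$ be the set of vertices of the partition, whose cardinality is bounded, and let $d_j(x):=\dist(x,rD_j)$. By scaling, there is $\delta>0$ such that
\begin{gather}
\label{sep}
|x-y|\geq\delta(|x|+|y|)\qquad\mbox{for }x\in rD_1,\ y\in rD_3,\\
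\nonumber
d_i(x)+d_j(x)+d_k(x)\geq\delta\,\dist(x,F)\qquad\mbox{for distinct }i,j,k.
\end{gather}
The matrix of $a_ia_j=PE_iPE_jP$ is bounded by $Ce^{-\beta(|x-y|+d_i(x)+d_j(x))}$. If $\{i,j,k,l\}=\{1,2,3,4\}$, then $[a_i,a_j]=-[a_i,a_k]-[a_i,a_l]$. Taking the geometric mean of the bounds for the two sides, we see that the matrix of $[a_i,a_j]$ is bounded by
\[
Ce^{-\beta(|x-y|+\dist(x,F))}.
\]
By (\ref{sep}), the same is true for $a_1a_3$. For $p\leq1$, $\|\cdot\|_p^p$ is at most the sum of the $p$-th powers of the moduli of the matrix entries. So these operators are bounded in each $\mathrm{L}_p$, uniformly in $r$. For the sectors this applies to $a_2a_4$ as well, which proves regularity.

Normalize $u$ so that $1\leq w_j\leq\kappa$. The number $g(u)$ is the sum of the eigenvalues of
\[
w_1w_3\,a_1M_u^{-1}a_3M_u^{-1}=w_1w_3\,M_u^{-1}\bigl(a_1a_3+[M_u,a_1]M_u^{-1}a_3\bigr)M_u^{-1}.
\]
These are the squared singular values of $E_3P_uE_1$, so they lie in $[0,1]$. By Weyl's inequality between eigenvalues and singular values,
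\[
g(u)\leq\|w_1w_3\,a_1M_u^{-1}a_3M_u^{-1}\|_{1/4}^{1/4}\leq C\kappa(u)^{3/4}.
\]
By (\ref{mass}), $I(P)$ is finite. By Proposition \ref{integral} and dominated convergence, it remains to show that $g(u)$ converges for fixed $u$ as $r\to\infty$.

The operators $G_u$ and $M_u^{-1}$ converge strongly, so the matrix entries of $P_u$ converge. The Combes--Thomas estimate, applied to $M_u+(1-P)\geq1$, bounds them by $Ce^{-\beta|x-y|}$, with constants depending on $u$ but not on $r$. By (\ref{sep}), we can pass to the limit in the sum which defines $\|E_3P_uE_1\|_2^2$.
\qed

\paragraph{Unitaries near the corner.}
Let $\mathcal{U}$ be the group of unitary operators $U$ on $H$ such that $U-1$ has finitely many non-zero matrix entries. The second quantization of $U$ acts on finitely many sites, and it changes the covariance $P$ into $UPU^*$. This projection is localized and has the same Chern number.

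\begin{thm}
\label{lattice}
Let $P$ be a localized projection with Chern number $\nu\neq0$. For any four sectors, the closure of the set of pairs $(I(UPU^*),\Delta(UPU^*))$, $U\in\mathcal{U}$, is
\[
\mathcal{R}_\nu:=\bigl\{(s,t)\in\R^2\;\big|\;e^{-6s/|\nu|}+e^{-6t/|\nu|}\leq1\bigr\}.
\]
In particular,
\[
\inf_{U\in\mathcal{U}}\ctot(UPU^*)=|\nu| .
\]
\end{thm}

All the pairs lie in $\mathcal{R}_\nu$ by Theorem \ref{main} and Proposition \ref{limit}. Their density is proved at the end of section \ref{pert}.

\paragraph{Other settings.}
The lower bound applies in three further situations.

First, let $Q$ be any projection with $Q-P$ compact, and change the partition arbitrarily at finitely many sites. For instance, $Q$ may be the ground state after a hole has been cut out, the four regions meeting its edge along four intervals. The operator $T\oplus1_{V^\perp}$ undergoes a compact perturbation. So (\ref{ineq}) holds for $Q$ with $N=|\nu|$, trivially so if $I$ or $\Delta$ is infinite. By strong convergence and Fatou's lemma, $I(Q)$ and $\Delta(Q)$ bound from below the lower limits of the corresponding quantities for finite regions.

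Second, let $P$ commute with an on-site time reversal. Its Kane--Mele invariant is the parity of $\dim\ker(P\omega|_V)$ (see \cite{sb15}). The path of Lemma \ref{arcs} consists of odd symmetric operators. So if this invariant is non-trivial, $\ctot(UPU^*)\geq2$ for every $U\in\mathcal{U}$ which commutes with the time reversal.

Third, a quasi-free pure state which does not conserve the particle number is described by a projection on $H\oplus\overline H$, and its entropies are one half of those of this projection. If the projection is localized and has Chern number $\nu\neq0$, the state therefore has $\ctot\geq|\nu|/2$. An insulator corresponds to $P\oplus(1-\overline P)$, which has twice the Chern number of $P$. Hence Theorem \ref{lattice} remains true if all Bogoliubov transformations of finitely many sites are allowed.

\section{Perturbations of Schatten class}
\label{pert}

Two systems are called {\em equivalent}, $\mathcal{S}\sim\mathcal{S}'$, if some unitary operator $U:H\to H'$ intertwines the $E_j$ and satisfies $UPU^*-P'\in\mathrm{L}_{3/2}$. A system is called {\em split} if it is a direct sum of finite dimensional systems, its {\em blocks}, in each of which $E_j+E_{j+1}=1$ for some $j$. A split system has $g=g'=0$, hence $I=\Delta=0$. The next statement is a Schatten class version of the fact that an essentially unitary operator of index zero is a compact perturbation of a unitary one (see \cite{bdf73}).

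\begin{prop}
\label{split}
If $\mathcal{S}$ is regular and has index zero, there are split systems $\mathcal{Y}$ and $\mathcal{Z}$ such that $\mathcal{S}\oplus\mathcal{Y}\sim\mathcal{Z}$.
\end{prop}

\proof
Write $\equiv$ for equality modulo $\J$, and set $\alpha_j:=a_j^{1/2}$. By Proposition \ref{sqrt} (ii), applied twice, the $\alpha_j$ commute modulo $\J$. Then $|\alpha_1\alpha_3|^2\equiv a_1a_3\equiv0$, so $\alpha_1\alpha_3\equiv0$, and similarly $\alpha_2\alpha_4\equiv0$. Hence
\[
\alpha_1+i\alpha_2-\alpha_3-i\alpha_4
\]
is unitary modulo $\J$. Its symbol has winding number one, so its index is zero. Making it invertible by a finite rank perturbation and taking the polar decomposition, we see that it equals a unitary operator $U$ modulo $\J$.

We have $\re U\equiv\alpha_1-\alpha_3$ and $(\re U)^2\equiv(\alpha_1+\alpha_3)^2$. So $|\re U|\equiv\alpha_1+\alpha_3$ by Proposition \ref{sqrt} (i). Arguing in the same way with $\im U$, we get
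\begin{equation}
\label{plus}
\alpha_k\equiv\bigl(\re(i^{1-k}U)\bigr)_+,\qquad k=1,\dots,4 .
\end{equation}
Decompose $V=\bigoplus V_j$ into spectral subspaces of $U$, in such a way that $U=i^{j-1}e^{i\Phi_j}$ on $V_j$, with $0\leq\Phi_j\leq\pi/2$. On $V_j$, the right-hand side of (\ref{plus}) is $\cos\Phi_j$ for $k=j$, $\sin\Phi_j$ for $k=j+1$, and zero otherwise. By the theorem of Weyl, von Neumann and Kuroda \cite[Theorem X.2.3]{kat80}, there are self-adjoint operators $\Phi_j'$ on $V_j$, each having an orthonormal basis of eigenvectors, with $\Phi'_j-\Phi_j\in\mathrm{L}_{3/2}$.

Enlarge each $\ran E_k$ by a copy of $\ker a_k$, on which $P$ is set to zero. This amounts to adding a split system $\mathcal{Y}$. We can then write $E_k|_V=J_k\alpha_k$, where $J_k:V\to\ran E_k$ is an isometry. The inclusion of $V$ is $\iota=\sum J_k\alpha_k$. Define another isometry by
\[
\iota':=J_j\cos\Phi'_j+J_{j+1}\sin\Phi'_j\qquad\mbox{on }V_j .
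\]
Then $\iota'-\iota\in\mathrm{L}_{3/2}$, so $P':=\iota'\iota'^*$ differs from $P=\iota\iota^*$ by an element of $\mathrm{L}_{3/2}$.

The planes spanned by $J_je$ and $J_{j+1}e$, for $e$ in the eigenbasis of $\Phi_j'$, are mutually orthogonal, and they reduce $P'$ and the $E_k$. On the orthogonal complement of their sum, $P'$ vanishes. So $P'$ defines a split system.
\qed

\paragraph{Relative dimension.}
If $Q-P$ is compact, the relative dimension
\[
\dim(Q,P):=\dim(\ran Q\cap\ker P)-\dim(\ker Q\cap\ran P)
\]
is finite and satisfies $\dim(Q',P)=\dim(Q',Q)+\dim(Q,P)$, see \cite[section 3]{am09}. It equals $\tr(Q-P)$ when $Q-P$ is of trace class, see \cite{ass94}. We need the following standard fact, whose version for compact perturbations can be found in \cite[section 3]{am09}.

\begin{lem}
\label{orbit}
If $Q-P\in\mathrm{L}_{3/2}$ and $\dim(Q,P)=0$, then $Q=e^{iK}Pe^{-iK}$ for some self-adjoint $K\in\mathrm{L}_{3/2}$. If $K_n$ are the compressions of $K$ by projections tending strongly to $1$, then $e^{iK_n}Pe^{-iK_n}-Q\to0$ in $\mathrm{L}_{3/2}$.
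\end{lem}

\proof
The operator $G:=QP+(1-Q)(1-P)$ lies in $1+\mathrm{L}_{3/2}$ and satisfies $GP=QG$. Both $\ker G$ and $\ker G^*$ equal $(\ran Q\cap\ker P)\oplus(\ker Q\cap\ran P)$. Adding to $G$ a unitary operator of this space which exchanges the two summands, we make it invertible and we keep both properties. Then $G|G|^{-1}$ is a unitary element of $1+\mathrm{L}_{3/2}$ conjugating $P$ to $Q$, and we take its logarithm. Finally, $K_n\to K$ in $\mathrm{L}_{3/2}$, so $e^{iK_n}-e^{iK}\to0$ in $\mathrm{L}_{3/2}$.
\qed

\paragraph{Auxiliary modes.}
In a Chern insulator, finitely many additional modes can be stored deep inside the sectors.

\begin{lem}
\label{store}
Let $P$ be as in Theorem \ref{lattice}. Let $H_0$ be a finite dimensional space split into four summands, and let $Q$ be a projection on $H\oplus H_0$ with $Q-(P\oplus0)\in\mathrm{L}_{3/2}$. Then there is a projection $Q'$ on $H$, having the same $I$ and $\Delta$ as $Q$, such that $Q'-P\in\mathrm{L}_{3/2}$ and $\dim(Q',P)=0$.
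\end{lem}

\proof
Fix $j$ and a closed arc of positive length in the interior of the $j$-th arc. Let $f$ be a continuous self-map of the circle, of degree one, which equals $1$ outside this closed arc. The compressions of the unitary operator $f(\omega)$ to $V$ and to $V^\perp$ have indices $\nu$ and $-\nu$. Hence neither $P(f(\omega)-1)$ nor $(1-P)(f(\omega)-1)$ is compact.

Since the matrix of $1-P$ decays exponentially, there are standard basis vectors $\delta_n$, at sites $x_n\to\infty$ of the cone over the closed arc, with $\inf\|(1-P)\delta_n\|>0$. Restrict $(1-P)\delta_n$ to the disc of center $x_n$ and radius $\epsilon|x_n|$, with $\epsilon$ small, and normalize. Passing to a sparse subsequence, we obtain an orthonormal sequence $(\xi_n)_{n\geq0}$ in $\ran E_j$ with $\sum\|P\xi_n\|<\infty$.

Let $\Pi$ be the projection onto the closed span of the $\xi_n$. Let $\sigma$ be the isometry which maps $\xi_n$ to $\xi_{n+1}$ and is the identity on $\ker\Pi$. The operator $C:=P-(1-\Pi)P(1-\Pi)$ is of trace class, so $\sigma P\sigma^*-P=\sigma C\sigma^*-C$ is of trace class and has trace zero. The unitary operator
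\[
U_j:H\oplus\C\to H,\qquad(x,\lambda)\mapsto\sigma x+\lambda\xi_0,
\]
intertwines the partitions if $\C$ is assigned to the $j$-th party, and $U_j(P\oplus0)U_j^*=\sigma P\sigma^*$. Applying these operators $\dim H_0$ times, we turn $Q$ into a projection $Q'$ on $H$ with the same $I$ and $\Delta$, and with $Q'-P\in\mathrm{L}_{3/2}$.

Replacing $Q'$ by $U_j(Q'\oplus1)U_j^*$ preserves these properties. It raises $\dim(Q',P)$ by one, because $\dim(\sigma P\sigma^*,P)=0$. The same construction for the complementary projections $1-P$ and $1-Q'$ lowers it by one. So we can achieve $\dim(Q',P)=0$.
\qed

\paragraph{Proof of Theorem \ref{lattice}.}
Let $\mathcal{S}$ be the system given by $P$ and the four sectors, and let $(s,t)\in\mathcal{R}_\nu$. Take $|\nu|$ copies of the Hardy system with $\eta=e^{-6t/|\nu|}$, exchanging $E_1$ and $E_3$ if necessary so that the total index is $\nu$. By (\ref{hardy}), their direct sum has $\Delta=t$ and $I\leq s$.

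Next consider $\C^2$, with $E_1,E_3$ the coordinate projections, and a rank one projection with diagonal entries $p$ and $1-p$. This system has $I=2h(p)$ and $\Delta=0$. Adding finitely many of them, we obtain a regular system $\mathcal{M}$ of index $\nu$ with $(I,\Delta)=(s,t)$.

Let $\mathcal{M}'$ be a regular system of index $-\nu$. By Propositions \ref{limit} and \ref{split}, there are split systems such that
\[
\mathcal{S}\oplus\mathcal{M}'\oplus\mathcal{Y}_1\sim\mathcal{Z}_1,\qquad\mathcal{M}\oplus\mathcal{M}'\oplus\mathcal{Y}_2\sim\mathcal{Z}_2 .
\]
Therefore
\[
\mathcal{S}\oplus\mathcal{Y}_1\oplus\mathcal{Z}_2\sim\mathcal{M}\oplus\mathcal{Y}_2\oplus\mathcal{Z}_1 .
\]
Denote by $\tilde H$ and $\tilde P$ the space and the projection of the split system $\mathcal{Y}_1\oplus\mathcal{Z}_2$. We have found a projection $Q$ on $H\oplus\tilde H$ with $(I,\Delta)=(s,t)$ and $Q-(P\oplus\tilde P)\in\mathrm{L}_{3/2}$.

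Since $\nu\neq0$, the range and the kernel of $P$ are infinite dimensional, and so are those of the projection of $\mathcal{Z}_1$. Changing the latter in finitely many blocks, which does not affect $I$ and $\Delta$, we may assume that $\dim(Q,P\oplus\tilde P)=0$.

Apply Lemma \ref{orbit} with the projections onto $H\oplus H_0$, where $H_0$ is the sum of a large finite number of blocks of $\tilde H$. The resulting approximation of $Q$ is the direct sum of a projection $Q_0$ on $H\oplus H_0$ and of the remaining blocks, which contribute nothing. By Proposition \ref{cont}, $(I(Q_0),\Delta(Q_0))$ is as close to $(s,t)$ as we wish.

Lemma \ref{store} gives a projection $Q'$ on $H$ with the same values as $Q_0$, such that $Q'-P\in\mathrm{L}_{3/2}$ and $\dim(Q',P)=0$. Applying Lemma \ref{orbit} once more, with the projections onto finite sets of sites, we approximate $Q'$ in $\mathrm{L}_{3/2}$ by projections $UPU^*$ with $U\in\mathcal{U}$. Density follows from Proposition \ref{cont}.

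Finally, $\ctot$ is a continuous function of $(I,\Delta)\in(0,\infty)^2$. It is at least $|\nu|$ on $\mathcal{R}_\nu$, and it equals $|\nu|$ on the boundary. This gives the last assertion.
\qed

\appendix

\section{Appendix - Square roots}

Estimates for differences of fractional powers in Schatten ideals go back to Birman, Koplienko and Solomyak; see \cite{ric18} for exponents less than one. The following statement about the ideal $\J$ has a short direct proof.

\begin{prop}
\label{sqrt}
Let $X$ be a bounded positive operator.
\begin{enumerate}
\item If $Y$ is positive and $X-Y\in\J$, then $X^{1/2}-Y^{1/2}\in\J$.
\item If $Y$ is bounded and self-adjoint and $[X,Y]\in\J$, then $[X^{1/2},Y]\in\J$.
\end{enumerate}
\end{prop}

\proof
An operator belongs to $\J$ if and only if its singular values decay faster than any power. By Newman's theorem \cite{new64}, for $n\geq4$ there is a rational function $f_n$ of degree at most $n$ with $|f_n(t)-\sqrt t|\leq3e^{-\sqrt n}$ on $[0,1]$.

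To prove (i), we may assume that $\|X\|,\|Y\|\leq1/4$. Write $X-Y=F+K$, with $F$ self-adjoint of rank at most $n$ and $\|K\|=\epsilon:=s_{n+1}(X-Y)$. The operators $X':=X-K+\epsilon$ and $Y':=Y+\epsilon$ have spectrum in $[0,1]$, and their difference is $F$. Writing $f_n$ as a product of at most $n$ factors of degree one, we see that $f_n(X')-f_n(Y')$ has rank at most $n^2$. Since $\|A^{1/2}-B^{1/2}\|\leq\|A-B\|^{1/2}$ for positive $A$ and $B$, we obtain
\[
s_{n^2+1}(X^{1/2}-Y^{1/2})\leq6e^{-\sqrt n}+3\,s_{n+1}(X-Y)^{1/2},
\]
which proves (i).

An operator commutes with $Y$ modulo $\J$ if and only if it commutes modulo $\J$ with the unitary operator $U=1-2i(Y+i)^{-1}$. So (ii) follows from (i), applied to $X$ and $UXU^*$.
\qed

\end{document}
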